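\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,times,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\theoremstyle{definition}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\lcm}{lcm}

\title{A short proof of the Filaseta--Kalogirou theorem on the reciprocal sum of a covering system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\parbox[h]{6in}{\textbf{Abstract:}
In 2024, M.~Filaseta and A.~Kalogirou settled a problem of H.~Davenport, P.~Erd{\H o}s and J.~Selfridge by showing that the reciprocals of the moduli of a finite distinct covering system with minimum modulus greater than $4$ add up to at least $1+\exp(-3.363054\cdot 10^{21})$. We give a short proof, which needs no machine computation and yields the stronger bound $1+10^{-4003}$.
}}

\section{Introduction}

We first fix the terminology.

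\begin{definition}
A \textit{covering system} is a family of congruence classes, with moduli greater than $1$, whose union is $\mathbb Z$. It is \textit{distinct} if no modulus is repeated. A positive integer is \textit{$y$-smooth} if it has no prime factor greater than $y$.
\end{definition}

The reciprocals of the moduli of a finite covering system add up to at least $1$. For distinct systems with minimum modulus $2$, $3$ or $4$, the sum can be arbitrarily close to $1$. In 1952, P.~Erd{\H o}s recorded a question of H.~Davenport on whether some condition on the minimum modulus keeps the sum away from $1$, and in 1973 he reported that he and J.~Selfridge expected a minimum modulus greater than $4$ to be enough (see \cite{fk} for this history). In 2007, M.~Filaseta, K.~Ford, S.~Konyagin, C.~Pomerance and G.~Yu~\cite{ffkpy} showed that a large minimum modulus forces a large sum. B.~Hough~\cite{hough} proved in 2015 that the minimum modulus is in fact bounded, and P.~Balister, B.~Bollob\'as, R.~Morris, J.~Sahasrabudhe and M.~Tiba~\cite{bbmst} developed his ideas into the distortion method.

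In 2024, M.~Filaseta and A.~Kalogirou~\cite{fk} proved that Erd{\H o}s and Selfridge were right, with the lower bound $1+\exp(-3.363054\cdot 10^{21})$. Recently, together with J.~Klein~\cite{fkk}, they obtained $1+10^{-33}$ in the special case that the minimum modulus is a prime $q\ge 11$. Both proofs rely on extensive computation. Our purpose is to give a simple proof of the general result, in the following stronger form.

\begin{theorem}\label{thmone}
If all moduli of a finite distinct covering system are greater than $4$, then their reciprocals add up to at least $1+10^{-4003}$.
\end{theorem}

As in \cite{fk}, the hypothesis matters only through the density $\Delta$ of the integers that lie in no class of the system with a $3$-smooth modulus. The reciprocals of the $3$-smooth numbers add up to $3$, so in Theorem~\ref{thmone} we have
\begin{equation}\label{twelfth}
\Delta \ge 1-\Big(3-1-\frac12-\frac13-\frac14\Big)=\frac1{12}.
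\end{equation}
For $0<\Delta<1/12$, Theorem~2 of \cite{fk} gives the lower bound
\[
1+\exp\big(\!-(5.846\cdot10^{20}-1.242\cdot10^{19}\log\Delta)/\Delta\big).
\]
Our argument replaces the exponential by a power of $\Delta$.

\begin{theorem}\label{thmtwo}
If a finite distinct covering system has $\Delta>0$, then the reciprocals of its moduli add up to at least $1+10^{-4500}\Delta^{10}$.
\end{theorem}

The overall plan is due to Filaseta and Kalogirou. One considers the density left uncovered by the classes with $y$-smooth moduli, and bounds it from above by the distortion method and from below by an argument of E.~Lewis~\cite{lewis}. Lewis's argument is about disjoint classes. In \cite{fk} it is applied to the moduli up to a cutoff $K$, whose classes must be disjoint if the reciprocal sum is below $1+K^{-2}$, and the smooth moduli beyond $K$ are estimated separately. This costs an exponential in the final bound.

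Our main observation is that disjointness is not needed. Lewis's inequality holds for arbitrary classes with an error that is linear in their overlap (see \eqref{step}), and the total overlap is at most the amount by which the reciprocal sum exceeds $1$. The cutoff and the counting of smooth numbers then disappear, and there is so much room to spare that crude estimates suffice everywhere else. The only outside result used for Theorems~\ref{thmone} and \ref{thmtwo} is an explicit form of Mertens' theorem. The last section, which is not needed for these theorems, has an application to infinite systems.

\section{Preliminaries}

Fix a finite distinct covering system with set of moduli $\mathcal M$. For $m\in\mathcal M$, let $A_m=a_m+m\mathbb Z$ be its class with modulus $m$, and put
\[
\varepsilon=\sum_{m\in\mathcal M}\frac1m-1\ge 0.
\]
The letter $p$ always denotes a prime, and $\mathcal M_p$ is the set of moduli whose largest prime factor is $p$. We write $d(S)$ for the density of a periodic set $S\subseteq\mathbb Z$, and $\tau(n)$ for the number of divisors of $n$. Let $U_y$ be the set of integers lying in no $A_m$ for which $m$ is $y$-smooth, and let $u_y=d(U_y)$. Thus $u_3=\Delta$.

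Finally, set
\[
H_y=\prod_{p\le y}\frac{p}{p-1}.
\]
J.~B.~Rosser and L.~Schoenfeld \cite[(3.29)]{rs} proved that $H_y<e^{\gamma}\big(\log y+1/(2\log y)\big)$ for $y\ge286$, where $e^\gamma=1.781\ldots$. We need only the consequence
\begin{equation}\label{mertens}
H_y\le 2\log y\qquad\text{for } y\ge 286.
\end{equation}

\section{Proofs of Theorems~\ref{thmone} and \ref{thmtwo}}\label{secmain}

Both theorems come from comparing two bounds for $u_y$, which are proved in the next two sections.

\begin{lemma}\label{upper}
For $y\ge3$, we have $\displaystyle u_y\le \sum_{p>y}\frac{64\,H_p^{128}}{p^6}$.
\end{lemma}

\begin{lemma}\label{lower}
For $y\ge 3$, we have $u_y\ge \Delta\, e^{6-2H_y}-\varepsilon H_y$.
\end{lemma}

Up to logarithms, the first lemma says that $u_y$ is at most $y^{-5}$, and the second that it is at least $\Delta y^{-4}-\varepsilon$. So $\varepsilon$ cannot be too small.

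To make this precise, note that
\begin{equation}\label{numeric}
64\,(2\log t)^{128}\le t^{1/2}\qquad\text{for } t\ge10^{1000}.
\end{equation}
Indeed, at $t=10^{1000}$ we have $2\log t<5000<10^{3.7}$, so the left side is below $10^{476}$, and $(\log t)^{128}/t^{1/2}$ decreases once $\log t>256$. Let $y\ge10^{1000}$. By Lemma~\ref{upper}, \eqref{mertens} and \eqref{numeric},
\[
u_y\le\sum_{n>y}n^{-11/2}\le y^{-9/2}.
\]
By Lemma~\ref{lower} and \eqref{mertens}, we also have $u_y\ge e^6\Delta y^{-4}-2\varepsilon\log y$. Hence
\begin{equation}\label{key}
\varepsilon\ge\frac{e^6\Delta-y^{-1/2}}{2y^4\log y}.
\end{equation}

For Theorem~\ref{thmone}, take $y=10^{1000}$. By \eqref{twelfth}, the numerator in \eqref{key} exceeds $33$. The denominator is less than $5000\cdot10^{4000}$, so $\varepsilon>10^{-4003}$.

For Theorem~\ref{thmtwo}, take $y=10^{1000}/\Delta^2$. The numerator is at least $\Delta$, and $2\log y\le y^{1/2}$ by \eqref{numeric}. So $\varepsilon\ge\Delta y^{-9/2}=10^{-4500}\Delta^{10}$. \qed

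\section{A proof of Lemma~\ref{upper}}\label{secupper}

We use a bare form of the distortion method, and the moment calculation follows \cite[Section~3]{bbmst}.

Let $L=\prod p^{v_p}$ be the least common multiple of the moduli. We choose a random residue $x$ modulo $L$ by choosing its coordinates $x_p=x\bmod p^{v_p}$ in increasing order of $p$. When the turn of $p$ comes, call a value of $x_p$ \textit{forbidden} if, together with the earlier coordinates, it puts $x$ in some $A_m$ with $m\in\mathcal M_p$. Let $\alpha_p$ be the proportion of values that are forbidden, with $\alpha_p=0$ if $p\nmid L$. If $p>y$ and $\alpha_p\le1/2$, choose $x_p$ uniformly among the values that are not forbidden. Otherwise, choose it uniformly among all values.

The coordinates with $p\le y$ are uniform and independent, so $\mathbb P(x\in U_y)=u_y$. If $x\in U_y$ and $\alpha_p\le1/2$ for every $p>y$, then $x$ lies in no $A_m$, which is impossible for a covering system. Therefore
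\begin{equation}\label{markov}
u_y\le\sum_{p>y}\mathbb P(\alpha_p>1/2)\le\sum_{p>y}64\,\mathbb E[\alpha_p^6].
\end{equation}

Whatever the earlier coordinates are, each value of $x_p$ has probability at most $2/p^{v_p}$. So for $j\le v_p$, a given class modulo $p^j$ has conditional probability at most $2/p^j$. Multiplying these bounds over the primes dividing $n$ gives
\begin{equation}\label{classprob}
\mathbb P(x\equiv a \bmod n)\le\frac{\tau(n)}{n}\qquad\text{for all $a$ and all } n\mid L.
\end{equation}
Write each $m\in\mathcal M_p$ as $kp^j$, where $j\ge1$ and $k$ is $(p-1)$-smooth. The class $A_m$ forbids a proportion $p^{-j}$ of the values of $x_p$ if $x\equiv a_m\pmod k$, and none otherwise. Thus
\begin{equation}\label{alpha}
\alpha_p\le\sum_{m=kp^j\in\mathcal M_p}p^{-j}\,\mathbf 1[x\equiv a_m \bmod k],
\end{equation}
and no pair $(k,j)$ occurs twice, since the moduli are distinct.

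Now expand the sixth power of \eqref{alpha}. Six classes with moduli $k_1,\dots,k_6$ meet in at most one class modulo $n=\lcm(k_1,\dots,k_6)$, and each $n$ arises from at most $\tau(n)^6$ tuples $(k_1,\dots,k_6)$. By \eqref{classprob},
\[
\mathbb E[\alpha_p^6]\le\bigg(\sum_{j\ge1}\frac1{p^j}\bigg)^{6}\sum_{n\text{ is $(p-1)$-smooth}}\frac{\tau(n)^7}{n}
=\frac1{(p-1)^6}\prod_{\substack{q<p\\ q\text{ prime}}}\ \sum_{r\ge0}\frac{(r+1)^7}{q^r}.
\]
The last sum is at most $(1-1/q)^{-128}$ by the binomial series, because
\[
(r+1)^7=\prod_{i=1}^r\Big(1+\frac1i\Big)^7\le\prod_{i=1}^r\Big(1+\frac{127}i\Big)=\binom{r+127}{r}.
\]
As $H_{p-1}/(p-1)=H_p/p$, we obtain
\begin{equation}\label{moment}
\mathbb E[\alpha_p^6]\le \frac{H_{p-1}^{128}}{(p-1)^6}\le \frac{H_p^{128}}{p^6},
\end{equation}
and the lemma follows from \eqref{markov}. \qed

\section{A proof of Lemma~\ref{lower}}\label{seclower}

We start with a lower bound for the density of a union of classes with distinct moduli. It is implicit in Lewis's argument as presented in \cite{fk}, where it comes from inclusion-exclusion and a theorem of C.~A.~Rogers \cite[p.~242]{hr}. A direct induction is shorter.

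\begin{lemma}\label{union}
Let $\mathcal N$ be a finite set of $y$-smooth positive integers, and let $B_n$ be a class modulo $n$ for each $n\in\mathcal N$. Then
\[
\sum_{n\in\mathcal N}\frac1n\le H_y\; d\Big(\bigcup_{n\in\mathcal N}B_n\Big).
\]
\end{lemma}

\begin{proof}
We use induction on the number of primes up to $y$. If there are none, then $\mathcal N\subseteq\{1\}$ and the claim is clear. Otherwise, let $p$ be the largest, and write each $n\in\mathcal N$ as $kp^j$ with $p\nmid k$. For each $k$ that occurs, keep only the $n$ with the least $j$, and let $\mathcal N'$ be the set of those kept. Summing a geometric series gives
\[
\sum_{n\in\mathcal N}\frac1n\le\frac p{p-1}\sum_{n\in\mathcal N'}\frac1n.
\]
Let $Q$ be a power of $p$ divisible by all the $p^j$, and let $0\le b<Q$. For $n=kp^j\in\mathcal N'$, the set $B_{n,b}=\{t\in\mathbb Z: b+Qt\in B_n\}$ is either empty or a class modulo $k$. These $k$ are distinct and $(p-1)$-smooth, so the induction hypothesis gives
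\[
\sum_{n\in\mathcal N'}d(B_{n,b})\le H_{p-1}\;d\Big(\bigcup_{n\in\mathcal N'}B_{n,b}\Big).
\]
Averaging over $b$ yields $\sum_{n\in\mathcal N'}1/n\le H_{p-1}\,d\big(\bigcup_{n\in\mathcal N'}B_n\big)$. Since $H_y=H_{p-1}\,p/(p-1)$, the induction is complete.
\end{proof}

We now prove Lemma~\ref{lower}. Measure the overlap at the prime $p$ by
\[
\varepsilon_p=\sum_{m\in\mathcal M_p}d(A_m\setminus U_{p-1}).
\]
Every integer lies in a set $A_m\cap U_{p-1}$ with $m\in\mathcal M_p$, as one sees by taking a class that contains it with $p$ least. The densities of these sets add up to $1+\varepsilon-\sum_p\varepsilon_p$. Hence
\begin{equation}\label{overlap}
\sum_p\varepsilon_p\le\varepsilon.
\end{equation}

Fix a prime $p$ with $5\le p\le y$. Following Lewis, enlarge each class $A_m$ with $m\in\mathcal M_p$ to $A'_m=a_m+(m/p)\mathbb Z$. This changes only the condition modulo a power of $p$, whereas $U_{p-1}$ has a period prime to $p$. So the Chinese Remainder Theorem gives $d(A'_m\setminus U_{p-1})=p\,d(A_m\setminus U_{p-1})$, and the union of the $A'_m$ has density at most $u_{p-1}+p\,\varepsilon_p$. The moduli $m/p$ are distinct and $p$-smooth, so Lemma~\ref{union} shows that
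\[
\sum_{m\in\mathcal M_p}\frac pm\le H_p\,(u_{p-1}+p\,\varepsilon_p).
\]
Consequently,
\begin{equation}\label{step}
u_p\ge u_{p-1}-\sum_{m\in\mathcal M_p}\frac1m\ge\Big(1-\frac{H_p}{p}\Big)u_{p-1}-H_p\,\varepsilon_p.
\end{equation}

Since $p\ge5$, we have $H_p\le3\prod_{n=5}^p n/(n-1)=3p/4$. By convexity, $1-t\ge e^{-2t}$ for $0\le t\le3/4$. We apply this with $t=H_p/p=H_p-H_{p-1}$ and find that
\[
u_p\ge e^{-2(H_p-H_{p-1})}\,u_{p-1}-H_y\,\varepsilon_p.
\]
Iterate this over the primes $5\le p\le y$. The exponential factors are at most $1$ and their product telescopes, so
\[
u_y\ge e^{-2(H_y-H_3)}\,u_3-H_y\sum_p\varepsilon_p.
\]
As $H_3=3$ and $u_3=\Delta$, the lemma follows from \eqref{overlap}. This completes the proofs of Theorems~\ref{thmone} and \ref{thmtwo}. \qed

\section{Concluding remarks}

Our constants were chosen so that they can be checked by hand, and much better ones follow if one accepts the computations of \cite{fk}. Lemma~3 there provides a $y$, with $H_y<94$, for which $\frac1{12}\prod_{5\le p\le y}(1-H_p/p)$ exceeds the distortion bound on $u_y$ by more than $4.75\cdot10^{-50}$. Iterating \eqref{step} then gives $1+5\cdot10^{-52}$ in Theorem~\ref{thmone}.

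The closing section of \cite{fk} draws attention to a problem of J.~Beebee~\cite{beebee}. Can $\mathbb Z$ be partitioned into infinitely many classes with distinct moduli greater than $4$ whose reciprocals add up to $1$? Lewis~\cite{lewis} showed that it cannot if only finitely many primes divide the moduli. We know of no earlier solution in general, but the arguments above give a negative answer when combined with a theorem of E.~S.~Croot~\cite{croot}. That theorem says that the largest number of pairwise disjoint classes with distinct moduli in $[2,t]$ is at most $t\exp\big(\!-(1/6-o(1))\sqrt{\log t\log\log t}\,\big)$.

\begin{theorem}
There is an absolute constant $c>0$ such that, in any family of pairwise disjoint congruence classes with distinct moduli greater than $4$, the reciprocals of the moduli add up to at most $1-c$.
\end{theorem}

\begin{proof}
We may assume that the family is finite. Keep the earlier notation, take $y=10^{1000}$, and choose $x$ as in Section~\ref{secupper}. The covering property was used only for \eqref{markov} and \eqref{overlap}. Here every $\varepsilon_p$ is $0$, so Section~\ref{seclower} gives $u_y\ge33y^{-4}$. By \eqref{moment} and the calculation in Section~\ref{secmain}, the probability that $\alpha_p>1/2$ for some $p>y$ is at most $y^{-9/2}$.

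Croot's theorem, the standard bound $\sum_{n\le t}\tau(n)^2\ll t\log^3t$ and the Cauchy--Schwarz inequality give $\sum_{m\in\mathcal M,\,m\le t}\tau(m)\ll t/\log^2t$ for $t\ge2$. By partial summation, $\sum_{m\in\mathcal M}\tau(m)/m\le C$ for an absolute constant $C$. Then \eqref{classprob} and \eqref{alpha} give $\mathbb E\big[\sum_p\alpha_p\big]\le C$, so $\sum_p\alpha_p>Cy^4$ with probability at most $y^{-4}$.

Thus, with probability at least $y^{-4}$, we have $x\in U_y$, $\alpha_p\le1/2$ for all $p>y$, and $\sum_p\alpha_p\le Cy^4$. Every such outcome $x$ lies in no class of the family, and has probability
\[
\frac1L\prod_{p>y}\frac1{1-\alpha_p}\le\frac{\exp(2Cy^4)}L.
\]
The uncovered integers therefore have density at least $c=y^{-4}\exp(-2Cy^4)$. By disjointness, this density equals $1-\sum_{m\in\mathcal M}1/m$.
\end{proof}

\end{document}
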